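\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\beur}{{\mathbf B}}
\newcommand{\Cop}{{\mathbf C}}
\newcommand{\Eop}{{\mathbf E}}
\newcommand{\Mop}{{\mathbf M}}
\newcommand{\dz}{{\boldsymbol\partial}}
\newcommand{\dbar}{{\bar{\boldsymbol\partial}}}
\newcommand{\diff}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[A factorization of the hyperbolic Beurling operator]
{A factorization of the Beurling operator\\ for the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

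\maketitle

\noindent{\bf Abstract.} We factor the hyperbolic Beurling operator through
the planar one. This gives a short proof of Hedenmalm's two-sided $L^p$
estimate, including the optimality of both constants.

\section{Introduction and statement of main results}

\topic{Outline of the paper}
After recalling the planar Beurling transform $\beur$ and its hyperbolic
counterparts $\beur^\downarrow,\beur^\uparrow$, we state Hedenmalm's theorem
and an identity which implies it. Section \ref{sec-kernel} contains two
elementary kernel estimates. In Section \ref{sec-fact}, the identity is
obtained from an odd reflection and the product rule, and the theorem is read
off. The last section shows that the constants are optimal.

\topic{The Beurling transform}
We write $z=x+\imag y$, $\dz=\frac12(\partial_x-\imag\partial_y)$,
$\dbar=\frac12(\partial_x+\imag\partial_y)$, and
$\diff A=\diff x\,\diff y/\pi$. The norm of $L^p(\C,\diff A)$ is denoted by
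$\|\cdot\|_p$, and $p'=p/(p-1)$. Put
\[
\Cop[h](z)=\int_\C\frac{h(w)}{z-w}\,\diff A(w),\qquad
\beur[h](z)=-\pv\int_\C\frac{h(w)}{(z-w)^2}\,\diff A(w),
\]
and let $\bar\Cop,\bar\beur$ be the operators with the complex conjugate
kernels. The following classical facts (see \cite[Chapter 4]{AIM}) are all
that we need to know about them.
\begin{enumerate}
\item[(a)] If $h\in C^\infty_0(\C)$, then $\Cop[h]$ and $\bar\Cop[h]$ are
smooth, $\dbar\Cop[h]=\dz\bar\Cop[h]=h$, and $\dz\Cop[h]=\beur[h]$.
\item[(b)] If $1<p<+\infty$ and $h\in L^p(\C)$, the principal value exists
almost everywhere, and $\beur$ is bounded on $L^p(\C)$. We call its norm
$B(p)$.
\item[(c)] On $L^2(\C)$, $\beur$ is the Fourier multiplier with symbol
$\bar\xi/\xi$.
\end{enumerate}
By (c), the inverse of $\beur$ is $\bar\beur$, whose norm on $L^p(\C)$ is
also $B(p)$. Hence
\begin{equation}
B(p)^{-1}\|h\|_p\le\|\beur[h]\|_p\le B(p)\|h\|_p,\qquad h\in L^p(\C),
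\label{eq-planar}
\end{equation}
and by density, neither constant can be improved even for
$h\in C^\infty_0(\C)$. Taking Fourier transforms, we also see from (c) that
\begin{equation}
a,b\in L^2(\C)\ \text{ and }\ \dz a=\dbar b\ \text{ as distributions}
\quad\Longrightarrow\quad b=\beur[a].
\label{eq-criterion}
\end{equation}
Iwaniec's conjecture $B(p)=\max\{p,p'\}-1$ is the subject of the recent
preprint \cite{Aga}, where a proof is given. The value of $B(p)$ plays no
role below.

\topic{Operators on the upper half plane}
Functions on $\C_+=\{\im z>0\}$ are always extended by zero to $\C$. Let
$\Mop$ be multiplication by $\im z$. The weighted spaces $L^p_p(\C_+)$ and
$L^p_{-p}(\C_+)$ are defined by the norms
\[
\|f\|_{L^p_p}=\|\Mop[f]\|_p,\qquad \|f\|_{L^p_{-p}}=\|\Mop^{-1}[f]\|_p.
\]
With $k(z,w)=(z-\bar w)^{-2}-(z-w)^{-2}$, the operators of \cite{Hed} are
given for $z\in\C_+$ by
\begin{gather*}
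\beur^\downarrow[f](z)=\pv\int_{\C_+}k(z,w)f(w)\,\diff A(w),\qquad
\beur^\uparrow[f](z)=\pv\int_{\C_+}k(w,z)f(w)\,\diff A(w),\\
\Eop[f](z)=\int_{\C_+}\frac{\re(z-w)}{|z-w|^2|z-\bar w|^2}\,f(w)\,\diff A(w).
\end{gather*}

\topic{Main results}
Our goal is the main theorem of \cite{Hed}, which is Theorem 5.1 there. (We
use the numbering of the arXiv version. In its statement, the two weights in
the boundedness assertion are interchanged by a misprint; see Remark
\ref{rem-misprint}.)

\begin{thm}[Hedenmalm]\label{thm-main}
$(1<p<+\infty)$ The operator $\beur^\downarrow$ is bounded on $L^p_p(\C_+)$,
and $\beur^\uparrow$ is bounded on $L^p_{-p}(\C_+)$. Every
$f\in L^p_p(\C_+)$ satisfies
\begin{equation}
B(p)^{-1}\big\|f+4\imag\Eop\Mop[f]\big\|_{L^p_p}
\le\big\|\beur^\downarrow[f]\big\|_{L^p_p}
\le B(p)\big\|f+4\imag\Eop\Mop[f]\big\|_{L^p_p},
\label{eq-main}
\end{equation}
and both constants are best possible.
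\end{thm}

As $B(2)=1$, this is a norm identity for $p=2$. The geometric formulation
\cite[Theorem 7.1]{Hed} is the same statement with $\Mop^{-2}[f]$ in place
of $f$. We derive the theorem from the following factorization.

\begin{thm}\label{thm-fact}
$(1<p<+\infty)$ For $f\in L^p_p(\C_+)$, we have, almost everywhere on $\C$,
\begin{equation}
\Mop\beur^\downarrow[f]=\beur\Mop\big[f+4\imag\Eop\Mop[f]\big].
\label{eq-fact}
\end{equation}
\end{thm}

\topic{Comparison with earlier work}
The only earlier proof of Theorem \ref{thm-main} known to us is the one in
\cite{Hed}. It treats functions $f=\dz\dbar F$ with $F\in C^\infty_0(\C_+)$,
by computing both derivatives of $G=\Mop^2\dz\Mop^{-1}[F]$. For such $f$, the
identity \eqref{eq-fact} is implicit in that computation. To reach general
$f$, the proof needs these Laplacians to be dense, which rests on a
Liouville-type theorem of Hedenmalm and Parissis. It also needs bounds for the
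half-plane Cauchy operators, which come from Hardy's inequality, Havin's lemma
and duality. Optimality is explained by a formal passage to zero curvature.

Here, none of those auxiliary results is used, and neither $F$ nor $G$
appears. The point is that for \emph{every} test function $f$, the functions
$\Mop\beur^\downarrow[f]$ and $\Mop[f+4\imag\Eop\Mop[f]]$ vanish on the real
line. They can therefore be cut off there and inserted directly into
\eqref{eq-criterion}.

We keep two ideas from \cite{Hed}: that commuting $\dz,\dbar$ with $\Mop$
produces the term $4\imag\Eop\Mop$, and that optimality should come from the
Euclidean limit. Odd reflection is the classical method of images. Lemma
\ref{lem-E} uses the classical argument for homogeneous kernels (cf.\
\cite[Chapter IX]{HLP}). Weighted estimates related to the boundedness
assertion are known for the Laplacian in a half space \cite{Kry}; we do not
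use them.

\section{Two kernel estimates}\label{sec-kernel}

\topic{The correction term}
The operator $\Mop\Eop$ is a superposition of affine changes of variables.

\begin{lem}\label{lem-E}
$(1<p<+\infty)$ There is a constant $c_p$ such that
$\|\Mop\Eop[g]\|_p\le c_p\|g\|_p$ for all $g\in L^p(\C_+)$.
\end{lem}

\begin{proof}
The substitution $w=x+y\zeta$ gives
\[
\Mop\Eop[g](z)=-\int_{\C_+}\frac{\re\zeta}{|1+\zeta^2|^2}\,g(x+y\zeta)\,
\diff A(\zeta).
\]
For fixed $\zeta\in\C_+$, the map $z\mapsto x+y\zeta$ is a bijection of $\C_+$
with Jacobian $\im\zeta$. By Minkowski's inequality, the integral converges
absolutely for almost every $z$, and the estimate holds with
\[
c_p=\int_{\C_+}\frac{|\re\zeta|}{|1+\zeta^2|^2}\,
\frac{\diff A(\zeta)}{(\im\zeta)^{1/p}}
=\frac1{2\pi}\int_0^{+\infty}\log\bigg|\frac{1+\eta}{1-\eta}\bigg|\,
\frac{\diff\eta}{\eta^{1+1/p}}<+\infty.\qedhere
\]
\end{proof}

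\topic{The principal values}
For $z,w\in\C_+$, both $|z-w|$ and $|z-\re w|$ are at most $|z-\bar w|$, so
\begin{equation}
|k(z,w)|=\frac{4\im w\,|z-\re w|}{|z-w|^2|z-\bar w|^2}
\le\frac{4\im w}{|z-w|^3}.
\label{eq-k}
\end{equation}
This shows that the operators in Theorem \ref{thm-main} are well defined on
the weighted spaces, and it allows us to pass to limits.

\begin{lem}\label{lem-loc}
$(1<p<+\infty)$ For each compact set $K\subset\C_+$, the principal values
define bounded operators $\beur^\downarrow:L^p_p(\C_+)\to L^p(K)$ and
$\beur^\uparrow:L^p_{-p}(\C_+)\to L^p(K)$.
\end{lem}

\begin{proof}
Let $K'\subset\C_+$ be a compact neighborhood of $K$. On $K'$, the weights are
comparable to $1$ and $(z-\bar w)^{-2}$ is bounded, so (b) handles the part of
$f$ on $K'$. For $z\in K$ and $w\in\C_+\setminus K'$, \eqref{eq-k} bounds both
$|k(z,w)|/\im w$ and $|k(w,z)|\im w$ by a constant times $(1+|w|)^{-2}$. This
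function is in $L^{p'}(\C)$, so H\"older's inequality handles the rest of $f$.
\end{proof}

\section{The factorization and the norm estimate}\label{sec-fact}

\topic{Odd reflection}
We turn to the central step.

\begin{proof}[Proof of Theorem \ref{thm-fact}]
Suppose first that $f\in C^\infty_0(\C_+)$. Let $h(z)=f(z)-f(\bar z)$, and
consider the smooth functions on $\C$
\[
a=yh+\tfrac{\imag}{2}\big(\Cop[h]+\bar\Cop[h]\big),\qquad b=y\,\beur[h].
\]
By (a), $\dbar\beur[h]=\dz h$. Since $\dz y=-\frac\imag2$ and
$\dbar y=\frac\imag2$, the product rule gives
\begin{equation}
\dz a=y\,\dz h-\tfrac\imag2h+\tfrac\imag2\big(\beur[h]+h\big)
=y\,\dz h+\tfrac\imag2\beur[h]=\dbar b.
\label{eq-ab}
\end{equation}

Next, we fold the integrals onto $\C_+$. This gives
$\beur[h]=\beur^\downarrow[f]$ on $\C_+$ and, because
$|z-\bar w|^2-|z-w|^2=4y\im w$,
\[
\Cop[h](z)+\bar\Cop[h](z)
=8y\int_{\C_+}\frac{\re(z-w)}{|z-w|^2|z-\bar w|^2}\,f(w)\im w\,\diff A(w),
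\qquad z\in\C.
\]
Thus $a=b=0$ on $\R$, and if $\chi$ is the indicator function of $\C_+$, then
\[
\chi a=\Mop\big[f+4\imag\Eop\Mop[f]\big],\qquad
\chi b=\Mop\beur^\downarrow[f].
\]
Both functions are in $L^2(\C)$: the first by Lemma \ref{lem-E}, and the
second because it is continuous and, by \eqref{eq-k}, $O(|z|^{-2})$ at
infinity. As $a$ and $b$ vanish on $\R$, integration by parts over $\C_+$
leaves no boundary term. So \eqref{eq-ab} yields
\[
\dz(\chi a)=\chi\,\dz a=\chi\,\dbar b=\dbar(\chi b)
\]
as distributions on $\C$. By \eqref{eq-criterion}, $\chi b=\beur[\chi a]$,
which is \eqref{eq-fact}.

A general $f\in L^p_p(\C_+)$ is a norm limit of functions in
$C^\infty_0(\C_+)$. Along such a sequence, the right-hand sides of
\eqref{eq-fact} converge in $L^p(\C)$, by Lemma \ref{lem-E} and (b). The
left-hand sides vanish off $\C_+$ and converge in $L^p(K)$ for each compact
$K\subset\C_+$, by Lemma \ref{lem-loc}. Hence \eqref{eq-fact} holds for $f$.
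\end{proof}

\topic{The norm estimate}
Inserting \eqref{eq-fact} into \eqref{eq-planar}, we obtain \eqref{eq-main}.
By Lemma \ref{lem-E}, it follows that $\beur^\downarrow$ has norm at most
$(1+4c_p)B(p)$ on $L^p_p(\C_+)$.

For $f,g\in C^\infty_0(\C_+)$, Fubini's theorem, applied to the truncated
integrals, gives
\begin{equation}
\int_{\C_+}\beur^\uparrow[f]\,g\,\diff A
=\int_{\C_+}f\,\beur^\downarrow[g]\,\diff A.
\label{eq-dual}
\end{equation}
Taking the supremum over $\|g\|_{L^{p'}_{p'}}\le1$, we find that
\[
\big\|\beur^\uparrow[f]\big\|_{L^p_{-p}}
\le(1+4c_{p'})B(p')\,\|f\|_{L^p_{-p}}.
\]
By density and Lemma \ref{lem-loc}, this extends to all
$f\in L^p_{-p}(\C_+)$. Of Theorem \ref{thm-main}, only the optimality of the
constants remains.

\section{Sharpness of the constants}

\topic{Moving away from the boundary}
Fix a nonzero $\phi\in C^\infty_0(\C)$. Put $g_t(z)=\phi(z-\imag t)$, with $t$
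so large that $g_t$ is supported in $\{\im z>t/2\}$. Since $\im z$ and $\im w$
are at most $|z-\bar w|$, the kernel of $\Mop\Eop$ has modulus at most
$1/(|z-w|\im w)$. Therefore
\[
\|\Mop\Eop[g_t]\|_\infty\le\frac2t\,\sup_{z\in\C}
\int_\C\frac{|\phi(w)|}{|z-w|}\,\diff A(w)=O(1/t).
\]
Choose $q$ with $1<q<p$. By Lemma \ref{lem-E},
\[
\|\Mop\Eop[g_t]\|_p^p\le\|\Mop\Eop[g_t]\|_\infty^{p-q}\,
\big(c_q\|\phi\|_q\big)^q\longrightarrow0,\qquad t\to+\infty.
\]
Now let $f_t=\Mop^{-1}[g_t]$. Using \eqref{eq-fact} and the translation
invariance of $\beur$, we get
\[
\frac{\|\beur^\downarrow[f_t]\|_{L^p_p}}
{\|f_t+4\imag\Eop\Mop[f_t]\|_{L^p_p}}
=\frac{\|\beur[g_t]+4\imag\beur\Mop\Eop[g_t]\|_p}
{\|g_t+4\imag\Mop\Eop[g_t]\|_p}
\longrightarrow\frac{\|\beur[\phi]\|_p}{\|\phi\|_p}.
\]
As $\phi$ varies, the limit has supremum $B(p)$ and infimum $B(p)^{-1}$, as
noted after \eqref{eq-planar}. So neither constant in \eqref{eq-main} can be
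improved, and Theorem \ref{thm-main} is proved.\qed

\begin{rem}\label{rem-misprint}
The weights in Theorem \ref{thm-main} are the ones announced in
\cite[Section 2]{Hed}. The interchanged version, printed in
\cite[Theorem 5.1]{Hed}, cannot hold. Indeed, let $f\in C^\infty_0(\C_+)$ be
radial about $\imag$, supported in $|w-\imag|<\frac12$, with
$\int f\,\diff A=1$. By the mean value property,
$\beur^\downarrow[f](z)=k(z,\imag)$ for $z\in\C_+$ with
$|z-\imag|>\frac12$. Since $k(1,\imag)=-\imag\ne0$, the function
$\beur^\downarrow[f]$ belongs to no space $L^p_{-p}(\C_+)$ with $p>1$. By
\eqref{eq-dual}, $\beur^\uparrow$ is then unbounded on every $L^p_p(\C_+)$,
$1<p<+\infty$.
\end{rem}

\end{document}
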